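\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\ph}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Morse index and exact multiplicity]{Morse index \& exact multiplicity for $-\Delta u=\lambda(1+u)^p$ in symmetric convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the positive solutions of the Dirichlet problem for $-\Delta u=\lambda(1+u)^p$, $p>1$. Joseph and Lundgren did so in the ball, but in other domains the shape of the non-minimal part of the bifurcation diagram has remained an open problem. We solve it for every $p>1$ and every bounded convex planar domain with two axes of symmetry: there are exactly two solutions below the extremal parameter, one at it and none above it. Rectangles and ellipses of any aspect ratio are covered, and no regularity of the boundary is needed. The result follows from a spectral estimate valid for every positive increasing nonlinearity $f$ such that $f/f'$ is non-decreasing and convex: at any solution, the second eigenvalue of the linearised operator is positive. The proof takes Payne's $P$-function and the angle of the gradient as independent variables, and applies the method of moving planes in these variables.
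\end{abstract}

\maketitle

\textbf{AMS-Subject Classification:} 35J61, 35B32, 35B50, 35A02, 35P15.

\section{Introduction}
\subsection{Scope of the paper}
We first describe the question, and then fix the setting.

\textbf{Motivation and main goals.}
Steady states of a body heated by a temperature-dependent source solve
\begin{equation}\label{Eq:Main}\tag{$E_\lambda$}
\begin{cases}
-\Delta u=\lambda f(u),\quad u>0&\text{ in }\Om,\\
u=0&\text{ on }\partial\Om,
\end{cases}
\end{equation}
where $\lambda>0$. For a positive, increasing, convex and superlinear $f$ with subcritical growth, it has been known since the 1970s that there is a threshold $\lambda^*$ above which no solution exists, and below which there are \emph{at least} two \cite{CR75,Lions}. The model case is $f(u)=(1+u)^p$. In a ball, Joseph \& Lundgren \cite{JL} found \emph{exactly} two radial solutions, and all solutions are radial \cite{GNN}.

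Whether other domains have the same diagram is a much harder question. The obstacle is the second eigenvalue of the linearised operator: each time it vanishes, the diagram may turn back or branch. In symmetric planar domains, Holzmann \& Kielh\"ofer \cite{HK} proved in 1994 that the solutions form a single curve, which leaves the number of its turning points to be determined. The shape of the diagram for $(1+u)^p$ was recently taken up in \cite{BJWW}, where the sharp answer is again obtained in the ball. To our knowledge it was not known for a square. Our goal is to determine it for all convex planar domains with two axes of symmetry.

\textbf{Setting.}
Throughout the paper,
\begin{equation}\label{Hyp:Domain}\tag{$H_\Om$}
\Om\subset\R^2\text{ is open, bounded, convex, and symmetric about two distinct lines.}
\end{equation}
This includes rectangles, rhombi, ellipses, stadia and regular polygons. The nonlinearity satisfies
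\begin{equation}\label{Hyp:f}\tag{$H_f$}
f\in C^\infty([0;+\infty)),\qquad f>0,\qquad f'>0,\qquad \frac f{f'}\text{ is non-decreasing and convex.}
\end{equation}
For $f(u)=(1+u)^p$ we have $f/f'=(1+u)/p$, so \eqref{Hyp:f} holds. Solutions are understood in $C^2(\Om)\cap C(\overline\Om)$. Given a solution $u$, we write
\[\mu_1(u)<\mu_2(u)\le\dots\]
for the Dirichlet eigenvalues of $-\Delta-\lambda f'(u)$ in $\Om$. The Morse index of $u$ is the number of negative eigenvalues, and $u$ is non-degenerate if no eigenvalue vanishes.

\subsection{Main results}
\subsubsection{An exact multiplicity result}
\begin{theorem}[Number of solutions]\label{Th:Power}
Assume \eqref{Hyp:Domain} and let $f(u)=(1+u)^p$, with $p>1$. There exists $\lambda^*\in(0;+\infty)$ such that \eqref{Eq:Main} has exactly two solutions if $0<\lambda<\lambda^*$, exactly one if $\lambda=\lambda^*$, and none if $\lambda>\lambda^*$.

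For $\lambda<\lambda^*$, the two solutions are ordered, $\underline u_\lambda<\overline u_\lambda$. They are non-degenerate, depend smoothly on $\lambda$, and have Morse indices $0$ and $1$ respectively. As $\lambda\to0^+$, $\|\underline u_\lambda\|_{L^\infty}\to0$ and $\|\overline u_\lambda\|_{L^\infty}\to+\infty$.
\end{theorem}

Theorem \ref{Th:General} below gives the same conclusion for a class of convex superlinear nonlinearities.

\subsubsection{A bound on the Morse index}
The main step requires neither convexity nor superlinearity of $f$.

\begin{theorem}[Positivity of the second eigenvalue]\label{Th:Spectral}
Assume \eqref{Hyp:Domain} and \eqref{Hyp:f}. For every $\lambda>0$, every solution $u$ of \eqref{Eq:Main} satisfies $\mu_2(u)>0$.
\end{theorem}

Thus the Morse index never exceeds one, and at a degenerate solution the kernel is spanned by a positive function. This applies, for instance, to the Arrhenius nonlinearity $f(u)=\exp\left(\frac u{1+\e u}\right)$ for every $\e>0$, since then $f/f'=(1+\e u)^2$.

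\subsubsection{Some comments on Theorem \ref{Th:Spectral}}
The usual routes to such an estimate are closed for $(1+u)^p$. The scaling of the equation does not preserve the boundary condition, so the dilation argument used for $u^p$ produces a boundary term without a sign. There is no conformal invariance, as there is for $e^u$. Finally, global concavity properties are false: even minimal solutions may have non-convex superlevel sets \cite{Zhang}.

We use instead the function $P=\frac12|\n u|^2+\lambda F(u)$, where $F'=f$, and the angle $\theta$ of $-\n u$. The level curves of $P$ are the gradient lines of $\theta$. Let $P_*$ be the largest boundary value of $P$. It splits $\Om$ into two regions.
\begin{enumerate}
\item In $\{P<P_*\}$, the level curves of $P$ are arcs along which $\theta$ varies by at most $\pi$. The Wirtinger inequality shows that this region creates no instability.
\item In $\{P>P_*\}$, the pair $(P,\theta)$ is a system of polar coordinates. We prove that $F(u)/P$ increases with $P$ when $\theta$ is fixed, and deduce that this region carries at most one unstable direction.
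\end{enumerate}
The monotonicity in the second item is the key point. It is obtained by reflecting the solution in the variable $\log P$, and \eqref{Hyp:f} is what makes the reflected function a supersolution.

\subsection{Structure of the paper}
Section \ref{Se:Spectral} contains the proof of Theorem \ref{Th:Spectral}. In Section \ref{Se:Count} we establish an a priori bound and count the solutions. Appendix \ref{Ap:Convex} justifies an integral inequality in non-smooth convex domains.

\subsection{Bibliographical references}
\subsubsection{Convex nonlinearities}
The minimal branch, its turning point and the existence of a second solution are studied in \cite{CR73,CR75}; see also the survey \cite{Lions}. For generic domains, the unbounded continuum of solutions is an analytic curve \cite{BHJY}. The works closest to Theorem \ref{Th:Power} are \cite{HK}, where the solution curve of a symmetric planar domain is parametrised by $\max u$, and \cite{BJWW}, where the power nonlinearity is approached through a constrained problem from plasma physics.

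The exponential, for which $f/f'$ is constant, is the borderline case of \eqref{Hyp:f} and has a theory of its own. Using Bol's isoperimetric inequality, Suzuki \cite{Suzuki} controlled the second eigenvalue when the mass $\lambda\int_\Om e^u$ is below $8\pi$. This gives the shape of the branch in the so-called domains of first kind, which exclude elongated convex domains; we refer to Bartolucci \& Jevnikar \cite{BJ}.

\subsubsection{The Lane--Emden equation}
For $-\Delta u=u^p$, uniqueness in doubly symmetric planar domains is due to Dancer \cite{Dancer}, see also \cite{DGP}. Lin \cite{Lin} treated least energy solutions in convex planar domains, and uniqueness of all positive solutions in such domains was obtained very recently \cite{BCDT,CLPZZ}. From \cite{Dancer,DGP} we borrow the reduction to symmetric eigenfunctions.

\subsubsection{$P$-functions and the angle of the gradient}
Maximum principles for $P$, and for more general combinations of $u$ and $|\n u|^2$, go back to Payne and his collaborators \cite{Payne,Sperb}. Lemmas \ref{Le:Payne} and \ref{Le:Z} are of this type. Dividing test functions by $|\n u|$ in the second variation is the device of Sternberg \& Zumbrun \cite{SZ}, and the equation $\dv(|\n u|^2\n\theta)=0$ was used by Farina \cite{Farina} to prove one-dimensional symmetry. The convexity of $F/f$ also appears in the study of concavity properties \cite{BMS}. The reflection method is that of Alexandrov and Serrin, in the form of \cite{GNN,BN}. What is specific here is the choice of the variables in which it is applied.

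\subsection{Open problems}
Two natural extensions are not covered by our proof.
\begin{enumerate}
\item Does Theorem \ref{Th:Power} hold in every convex planar domain? Without symmetry, one has to exclude solutions with several critical points, and $\theta$ may vary by more than $\pi$ along a level arc of $P$.
\item Does it hold in symmetric convex domains of higher dimension, for subcritical $p$? The relation between $P$ and $\theta$ is two-dimensional.
\end{enumerate}

\section{The spectral estimate: proof of Theorem \ref{Th:Spectral}}\label{Se:Spectral}
\subsection{Strategy of proof and set-up}
Since $\lambda f$ also satisfies \eqref{Hyp:f}, we take $\lambda=1$ in this section. We fix a solution $u$ and set
\[Q(\ph):=\int_\Om\left(|\n\ph|^2-f'(u)\ph^2\right).\]
Section \ref{Se:Outer} bounds $Q$ from below by a form on the inner region. Section \ref{Se:Reflection} proves the monotonicity property, Section \ref{Se:Inner} uses it to analyse the inner form, and Section \ref{Se:End} concludes.

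We shall use the following standard facts on convex domains. If $z\in H^1_0(\Om)$ and $\Delta z$ is bounded, then
\begin{equation}\label{Eq:Reg}
z\in H^2(\Om),\qquad |z|\le C\dist(\cdot,\partial\Om),\qquad \n z\in L^\infty(\Om).
\end{equation}
The first property is \cite[Theorem 3.2.1.2]{Grisvard}. The second follows by comparison with $Cs(2R-s)$, where $s$ is the distance to a supporting line and $R$ the diameter of $\Om$. The third then follows from interior gradient estimates. By the maximum principle, $u$ coincides with the $H^1_0$ solution of $-\Delta z=f(u)$, so it satisfies \eqref{Eq:Reg}. It is also smooth in $\Om$.

Assumption \eqref{Hyp:f} enters through the choice of a primitive of $f$.

\begin{lemma}\label{Le:F}
Let $F(s):=\frac{f(0)^2}{f'(0)}+\int_0^sf$ and $G:=F/f$. Then $G'\ge0$ and $G''\ge0$.
\end{lemma}
\begin{proof}
Let $q:=f/f'$. We have $G'=1-G/q$, so $G'(0)=0$ and
\[G''=b\left(\frac{q'}{1+q'}-G'\right),\qquad b:=\frac{1+q'}q>0.\]
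Hence $G'(s)=\int_0^s\frac{q'(y)}{1+q'(y)}\,b(y)\,e^{-\int_y^sb}\,dy$. As $q'/(1+q')$ is non-negative and non-decreasing, this gives $0\le G'\le q'/(1+q')$, and therefore $G''\geq 0$.
\end{proof}

Place the barycentre of $\Om$ at the origin. After a rotation, $\Om$ is symmetric about the lines of angles $j\pi/n$, $j\in\mathbb Z$, for some $n\ge2$. (If the two given reflections generate an infinite group, $\Om$ is a disc.) We call these lines the \emph{axes}, and we call a function \emph{invariant} if it is even about each of them. Where $\n u\neq0$, we write
\[g:=|\n u|,\qquad -\n u=g\nu,\qquad \nu=(\cos\theta,\sin\theta).\]

\begin{lemma}\label{Le:Sym}
The following properties hold.
\begin{enumerate}
\item The function $u$ is invariant, its only critical point is $0$, and $M:=-D^2u(0)$ is positive definite.
\item For $x\ne0$, the vectors $x$ and $\nu(x)$ lie on the same half-axis, or in the same open sector between two consecutive half-axes.
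\item Every Dirichlet eigenfunction of $-\Delta-f'(u)$ with a non-positive eigenvalue is invariant.
\item If $a\in\R^2$ and $a\cdot\n u$ is invariant near $0$, then $a=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be a unit normal to an axis. The theorem of Berestycki \& Nirenberg \cite[Theorem 1.3]{BN}, which needs no boundary regularity, states that $u$ is even about this axis and that $h:=-\partial_eu>0$ in $\Om_e:=\Om\cap\{x\cdot e>0\}$. Thus $-\n u(x)\cdot e$ and $x\cdot e$ have the same sign for every such $e$. This proves (2) and the uniqueness of the critical point. By symmetry $e$ is an eigenvector of $M$, and its eigenvalue is positive by the Hopf lemma applied to $h$. This proves (1). Item (4) follows, since $x\mapsto a\cdot Mx$ is then an invariant linear function.

Let $\ph$ be as in (3) and let $\psi$ be its odd part about the axis. Then $\psi\in H^1_0(\Om_e)$. Since $\Delta h+f'(u)h=0$, Picone's identity and Fatou's lemma give
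\[0\ge\int_{\Om_e}\left(|\n\psi|^2-f'(u)\psi^2\right)\ge\int_{\Om_e}h^2|\n(\psi/h)|^2.\]
If $\psi\ne0$, then $h$ is a multiple of $\psi$, so $h\le C\dist(\cdot,\partial\Om)$ by \eqref{Eq:Reg}. Slide a small disc from the origin in the direction $e$ until it touches $\partial\Om$, at a point $x_0$. By convexity, the outer normal at $x_0$ has a positive scalar product with $e$. The bound on $h$ yields $u(x_0-se)=O(s^2)$, which contradicts the Hopf lemma. Hence $\psi=0$.
\end{proof}

\subsection{The $P$-function and the outer region}\label{Se:Outer}
Define
\[P:=\frac12g^2+F(u),\qquad P_0:=P(0),\qquad P_*:=\limsup_{x\to\partial\Om}P(x).\]
The equation gives
\begin{equation}\label{Eq:DP}
\n P=D^2u\,\n u-\Delta u\,\n u,\qquad \Delta P=|D^2u|^2-(\Delta u)^2.
\end{equation}
In particular, with $r:=|x|$ and $\kappa:=\det M>0$,
\begin{equation}\label{Eq:P0}
\n P=-\kappa x+O(r^2),\qquad P_0-P=\frac\kappa2r^2+O(r^3).
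\end{equation}
Let $\perp$ denote the rotation by $\pi/2$. The relations $\dv(g\nu)=f(u)$ and $\operatorname{curl}(g\nu)=0$ read $\partial_\nu g+g\,\partial_{\nu^\perp}\theta=f(u)$ and $\partial_{\nu^\perp}g=g\,\partial_\nu\theta$. Consequently, in $\Om\setminus\{0\}$,
\begin{equation}\label{Eq:Conj}
\n P=g^2(\n\theta)^\perp,\qquad \dv(g^2\n\theta)=0,\qquad \dv(g^{-2}\n P)=0.
\end{equation}
Moreover $ge^{i\theta}$ solves the linearised equation, so $\Delta g+f'(u)g=g|\n\theta|^2$. For a smooth function $\ph$ we shall always write $\eta:=\ph/g$. We obtain
\begin{equation}\label{Eq:Density}
|\n\ph|^2-f'(u)\ph^2=g^2\left(|\n\eta|^2-|\n\theta|^2\eta^2\right)+\dv(\ph^2\n\log g).
\end{equation}
Near a point where $\n P\ne0$, the pair $(P,\theta)$ is an orthogonal coordinate system, and \eqref{Eq:Conj} yields
\begin{equation}\label{Eq:Jacobi}
g\left(\Delta\ph+f'(u)\ph\right)=g^2|\n\theta|^2\left[(g^4\eta_P)_P+\eta_{\theta\theta}+\eta\right].
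\end{equation}

\begin{lemma}\label{Le:Payne}
Let $\Gamma\subset\Om\setminus\{0\}$ be a Jordan curve enclosing $0$, on which $P$ equals a constant $c$. Then $P\le c$ in the part of $\Om$ outside $\Gamma$. In particular $P_*\le c$.
\end{lemma}
\begin{proof}
Call this part $\mathcal A$. As $u$ has no critical point in $\mathcal A$, we have $u\le\max_\Gamma u$ there. Thus $g^2\ge\min_\Gamma g^2>0$ on $\mathcal A\cap\{P>c\}$. Let $h:=(P-c)_+\mathbf 1_{\mathcal A}$. By \eqref{Eq:Reg}, $\chi:=h/g^2$ belongs to $H^1(\Om)\cap L^\infty(\Om)$. Lemma \ref{Le:Convex}, \eqref{Eq:DP} and \eqref{Eq:Conj} give
\[0\ge\int_\Om\left(\n\chi\cdot\n P+\chi\Delta P\right)=\int_{\mathcal A\cap\{P>c\}}\frac{|\n h|^2}{g^2}.\]
Hence $h=0$.
\end{proof}

\begin{lemma}\label{Le:Coord}
We have $F(0)<P_*<P_0$. The function $P$ has no local extremum in $\Om\setminus\{0\}$, and its critical points are isolated. Let $D:=\{P>P_*\}$. Then
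\[(P,\theta):D\setminus\{0\}\to(P_*;P_0)\times\mathbb S^1\]
is a diffeomorphism. For $c\in(P_*;P_0)$, the set $D_c:=\{P>c\}$ is a smooth Jordan domain with $\overline{D_c}\subset\Om$, and it shrinks to $0$ as $c\to P_0$.
\end{lemma}
\begin{proof}
The Hopf lemma, at a boundary point touched by an interior disc, gives $P_*>F(0)$. Apply Lemma \ref{Le:Payne} to the small level curves around $0$ provided by \eqref{Eq:P0}. We find that $P_*<P_0$, that $P<P_0$ away from $0$, and that $D_c$ shrinks to $0$.

In the connected set $\Om\setminus\{0\}$, $P$ is a non-constant solution of $\Delta P=2\n\log g\cdot\n P$. By the Hartman--Wintner theorem \cite{HW}, at a critical point $x_0\neq0$ the leading term of $P-P(x_0)$ is a non-zero harmonic polynomial of degree at least two. Such a point is therefore isolated, is not an extremum, and has negative index as a zero of $\n P$.

Let $c\in(P_*;P_0)$ be a regular value. The set $\overline{D_c}$ is compact in $\Om$. Each component of $D_c$ contains a local maximum, so $D_c$ is connected. A hole would contain a local minimum, so $D_c$ is a Jordan domain. By the Poincar\'e--Hopf theorem, the indices of $\n P$ in $D_c$ add up to $1$, which is the index of the origin. Hence $P$ has no critical point in $D\setminus\{0\}$. By \eqref{Eq:Conj}, $\theta$ is strictly monotone on each curve $\partial D_c$. It has degree one there, because $0$ is the only critical point of $u$ and is a non-degenerate maximum.
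\end{proof}

For $c\in(P_*;P_0)$, we introduce the inner form
\[Q_c(\ph):=\int_{D_c}\left(|\n\ph|^2-f'(u)\ph^2\right)-\int_{\partial D_c}\ph^2\,\partial_{\mathbf n}\log g,\qquad\ph\in H^1(D_c),\]
where $\mathbf n$ is the outer normal. We also set $N:=\n P/|\n P|$, which is defined almost everywhere.

\begin{proposition}\label{Pr:Outer}
For all $\ph\in C_c^\infty(\Om)$ and $c\in(P_*;P_0)$,
\begin{equation}\label{Eq:Outer}
Q(\ph)\ge Q_c(\ph)+\int_{\{P<c\}}g^2(\partial_N\eta)^2-\int_{\{P_*<P<c\}}|\n\theta|^2\ph^2.
\end{equation}
\end{proposition}
\begin{proof}
Let $c'<P_*$ be a regular value of $P$ and $\Gamma$ a component of $\{P=c'\}$. By \eqref{Eq:Conj}, $\theta$ is strictly monotone along $\Gamma$. Suppose that its total variation exceeds $2\pi/n$. Then $\theta$ runs between two consecutive multiples of $\pi/n$. By Lemma \ref{Le:Sym}(2), a sub-arc of $\Gamma$ crosses a sector from one half-axis to the next. The successive reflections of this sub-arc form a Jordan curve around $0$ on which $P=c'<P_*$. This contradicts Lemma \ref{Le:Payne}.

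Thus $\Gamma$ is not closed. It is an arc whose ends leave every compact subset of $\Om$, and $\theta$ parametrises it over an interval of length at most $2\pi/n\le\pi$. As $\eta$ has compact support in $\Gamma$, the Wirtinger inequality gives
\[\int_\Gamma g^2\left((\partial_s\eta)^2-|\n\theta|^2\eta^2\right)\frac{ds}{|\n P|}=\int\left(\eta_\theta^2-\eta^2\right)d\theta\ge0.\]
Now integrate \eqref{Eq:Density} over $\{P<c\}$ and split $|\n\eta|^2=(\partial_N\eta)^2+(\partial_s\eta)^2$. In $\{P<P_*\}$ we use the coarea formula and the last inequality. In $\{P_*<P<c\}$ we discard $(\partial_s\eta)^2$. The level sets of $P$ are negligible, and \eqref{Eq:Outer} follows.
\end{proof}

\subsection{Moving planes in the variables $(\log P,\theta)$}\label{Se:Reflection}
\subsubsection{The transformed equation}
Near a point where $\n P\ne0$, write $u=U(P,\theta)$, so that $g^2=2(P-F(U))$. By \eqref{Eq:Conj},
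\[\Delta u=g^2|\n\theta|^2\left[(g^2U_P)_P+(g^{-2}U_\theta)_\theta\right],\qquad g^2=|\n\theta|^2\left(g^4U_P^2+U_\theta^2\right).\]
Hence $(g^2U_P)_P+(g^{-2}U_\theta)_\theta+f(U)(U_P^2+g^{-4}U_\theta^2)=0$. Using $gg_P=1-fU_P$ and $gg_\theta=-fU_\theta$, and dividing by $g$, we get
\[\mathcal N[U]:=(gU_P)_P+g^{-1}U_P+(g^{-3}U_\theta)_\theta=0.\]
We need two other expressions of the operator $\mathcal N$. First, let
\[A:=\int_0^U\big(2(P-F(s))\big)^{1/2}ds,\qquad W:=\int_0^U\big(2(P-F(s))\big)^{-3/2}ds.\]
Viewing $A$ and $W$ as functions of $(P,\theta)$, we have $\mathcal N[U]=A_{PP}+W_{\theta\theta}+W$. The linearisation of $\mathcal N$ is therefore
\begin{equation}\label{Eq:M}
\mathcal N'[U](g^3\tau)=\mathcal M\tau:=(g^4\tau)_{PP}+\tau_{\theta\theta}+\tau.
\end{equation}
Second, define
\[t:=\log P,\qquad L:=\log F(u),\qquad w:=L-t,\qquad\gamma:=\frac{g^2}P=2(1-e^w).\]
Note that $w<0$ away from the origin and $w(0)=0$. Let $L_0:=\log F(0)$, and define $K$ on $[L_0;+\infty)$ by $K(\log F(s))=G'(s)$. By Lemma \ref{Le:F},
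\begin{equation}\label{Eq:K}
K\ge0,\qquad K'\ge0.
\end{equation}
We substitute
\begin{gather*}
U_P=\frac GPL_t,\qquad U_{PP}=\frac G{P^2}\left(L_{tt}-L_t+KL_t^2\right),\\
U_\theta=GL_\theta,\qquad U_{\theta\theta}=G\left(L_{\theta\theta}+KL_\theta^2\right),\qquad fG=Pe^w
\end{gather*}
into $g^3\mathcal N[U]=g^4U_{PP}+2g^2U_P-fg^2U_P^2+U_{\theta\theta}+3fg^{-2}U_\theta^2$. This gives the identity of differential expressions
\begin{equation}\label{Eq:NH}
\mathcal N[U]=\frac{G(U)}{g^3}\,\mathcal H[w],
\end{equation}
where
\[\mathcal H[w]:=\gamma^2w_{tt}+w_{\theta\theta}+\frac{3e^w}\gamma w_\theta^2+\gamma e^w(1-w_t^2)+K(w+t)\left(\gamma^2(1+w_t)^2+w_\theta^2\right).\]
Only the last term of $\mathcal H$ is affected by a reflection in $t$.

\subsubsection{Behaviour at the boundary and at the origin}
\begin{lemma}\label{Le:Z}
The function $Z:=P/\sqrt{F(u)}$ is subharmonic. Consequently $Z\le P_*/\sqrt{F(0)}$ in $\Om$.
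\end{lemma}
\begin{proof}
Let $\ell:=\frac12\log F$. Then $\ell'=1/(2G)$, so $\ell''\le0$. Let $E:=D^2u+\frac f2I$, which is trace-free. By \eqref{Eq:DP}, $\Delta P=|E|^2-\frac12f^2$ and $\n P=E\n u+\frac f2\n u$. Using $F\ell'=f/2$, we find
\begin{align*}
e^{\ell(u)}\Delta Z&=\Delta P-2\ell'\,\n u\cdot\n P+P\left((\ell'^2-\ell'')g^2+\ell'f\right)\\
&=\left|E-\ell'\left(\n u\otimes\n u-\tfrac12g^2I\right)\right|^2-P\ell''g^2\ge0.\qedhere
\end{align*}
\end{proof}

Near the origin, $\partial_P=|\n P|^{-2}\n P\cdot\n$ and $\n u=-Mx+O(r^2)$. By \eqref{Eq:P0}, $U_P=\frac{x\cdot Mx}{\kappa r^2}+O(r)$. We also have $P_0/G(u(0))=f(u(0))=\tr M$ and $(\tr M)M-\kappa I=M^2$. Therefore
\begin{equation}\label{Eq:Tip}
w_t=\frac{PU_P}{G(u)}-1=\frac{|Mx|^2}{\kappa r^2}+O(r),\qquad g=|Mx|\,(1+O(r)).
\end{equation}
Since $u$ is smooth, $w_t$ and $g/r$ are smooth functions of the polar coordinates of $x$ up to $r=0$. These expansions may thus be differentiated.

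\subsubsection{The monotonicity property}
\begin{proposition}\label{Pr:Mono}
We have $w_t>0$ in $D\setminus\{0\}$.
\end{proposition}
\begin{proof}
Let $t_*:=\log P_*$ and $t_0:=\log P_0$. By Lemma \ref{Le:Coord}, $w=\widehat w(t,\theta)$ in $D\setminus\{0\}$, where $\widehat w$ is smooth on $(t_*;t_0)\times\mathbb S^1$. It extends continuously by $\widehat w(t_0,\cdot)=0$. For $a\in(t_*;t_0)$, set
\[\Sigma_a:=\{x\in\Om:\ 2a-t_0<t(x)<a\},\qquad z_a(x):=\widehat w\big(2a-t(x),\theta(x)\big)-w(x).\]
The set $\Sigma_a$ need not be contained in $D$. The function $z_a$ is defined and continuous on $\{2a-t_0\le t\le a\}$, and
\begin{equation}\label{Eq:Ends}
z_a=0\ \text{ on }\{t=a\},\qquad z_a=-w>0\ \text{ on }\{t=2a-t_0\}.
\end{equation}
Lemma \ref{Le:Z} reads $\widehat w(t,\theta)\ge t-2t_*+L_0$. It follows that
\begin{equation}\label{Eq:Bdry}
z_a\ge2(a-t_*)-(L-L_0).
\end{equation}
As $L\to L_0$ at $\partial\Om$, we have $z_a>0$ near $\partial\Om$, locally uniformly in $a>t_*$.

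Call $a\in(t_*;t_0)$ \emph{admissible} if $z_b\ge0$ in $\Sigma_b$ for all $b\in[a;t_0)$. By \eqref{Eq:Tip}, $\widehat w_t>0$ for $t$ close to $t_0$, so every $a$ close to $t_0$ is admissible.

\emph{Step 1: if $a$ is admissible, then $z_a>0$ in $\Sigma_a$ and $\widehat w_t(a,\cdot)>0$.}
Differentiating $z_b$ at $t=b$ shows that $\widehat w_t\ge0$ on $[a;t_0)\times\mathbb S^1$. Consider a point of $\Sigma_a\cup\{t=a\}$ where $\n P\neq0$. In the local coordinates $(t,\theta)$, let $\widetilde w(t,\theta):=\widehat w(2a-t,\theta)$ and $\widetilde\gamma:=2(1-e^{\widetilde w})>0$. For $t\le a$ we have $\widetilde w_t\le0$ and $\widetilde w+t\ge w+t\ge L_0$. Since $\mathcal H[\widehat w]=0$, \eqref{Eq:K} gives
\begin{align*}
\mathcal H[\widetilde w]={}&K(\widetilde w+t)\left(\widetilde\gamma^2(1+\widetilde w_t)^2+\widetilde w_\theta^2\right)\\
&-K(\widetilde w+2a-t)\left(\widetilde\gamma^2(1-\widetilde w_t)^2+\widetilde w_\theta^2\right)\le0=\mathcal H[w].
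\end{align*}
So $z_a=\widetilde w-w$ is a non-negative supersolution of a linear elliptic equation with locally bounded coefficients.

At a point of $\Sigma_a$ where $\n P=0$, we also have $\n\theta=0$, whence $\n z_a=-\n L\ne0$. As $z_a\geq0$, it cannot vanish at such a point. By the strong maximum principle, in each component of $\Sigma_a$ either $z_a>0$ or $z_a\equiv0$. Since $t$ has no local minimum, a sequence minimising $t$ in a component accumulates on $\partial\Om$ or on $\{t=2a-t_0\}$. By \eqref{Eq:Ends} and \eqref{Eq:Bdry}, the second alternative is excluded. Finally, the Hopf lemma on the smooth curve $\{t=a\}$ gives $-2\widehat w_t(a,\cdot)=\partial_tz_a<0$.

\emph{Step 2: every $a\in(t_*;t_0)$ is admissible.}
Suppose that the infimum $a_0$ of the admissible values is larger than $t_*$. By continuity $a_0$ is admissible. By Step 1, there is $\delta\in(0;a_0-t_*)$ such that $\widehat w_t>0$ on $[a_0-\delta;t_0)\times\mathbb S^1$. There exist $a_j\uparrow a_0$ and $x_j\in\Sigma_{a_j}$ with $z_{a_j}(x_j)<0$. The choice of $\delta$ forces $t(x_j)<a_0-\delta$, and \eqref{Eq:Bdry} keeps $x_j$ in a compact subset of $\Om$. A limit point $x$ satisfies $2a_0-t_0\le t(x)\le a_0-\delta$ and $z_{a_0}(x)\le0$. This contradicts Step 1 or \eqref{Eq:Ends}.

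The two steps together prove the proposition.
\end{proof}

\subsection{The inner region}\label{Se:Inner}
\begin{proposition}\label{Pr:Inner}
Let $c\in(P_*;P_0)$. The second eigenvalue $\beta_2(c)$ of $Q_c$ on the invariant functions of $H^1(D_c)$, relative to the $L^2$ norm, is positive.
\end{proposition}
\begin{proof}
The domains $D_c$ form a smooth family, so $\beta_2$ is continuous. It is enough to show that $\beta_2(c)>0$ for $c$ close to $P_0$, and that $0$ is never an eigenvalue.

\emph{Step 1: levels close to $P_0$.}
Let $\e:=\sqrt{2(P_0-c)/\kappa}$. By \eqref{Eq:P0}, $\e^{-1}D_c$ converges smoothly to the unit disc $B$ as $c\to P_0$. By \eqref{Eq:Tip}, $\e\,\partial_{\mathbf n}\log g\to1$ uniformly on $\partial D_c$. Thus $\e^2\beta_2(c)$ converges to the second invariant eigenvalue of
\[\ph\mapsto\int_B|\n\ph|^2-\int_{\partial B}\ph^2.\]
If $\ph$ is invariant and $\int_{\partial B}\ph=0$, its trace has no Fourier mode of order $0$ or $\pm1$, so $\int_{\partial B}\ph^2\le\frac12\int_B|\n\ph|^2$. The limit form is coercive on a subspace of codimension one, and its second eigenvalue is positive.

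\emph{Step 2: a maximum principle for $\mathcal M$.}
By Proposition \ref{Pr:Mono}, $\tau_0:=G(u)w_t/g^3$ is positive in $D\setminus\{0\}$. Differentiate $\mathcal H[w]=0$ with respect to $t$, and use \eqref{Eq:M} and \eqref{Eq:NH}. We obtain
\begin{equation}\label{Eq:Super}
\mathcal M\tau_0=\frac G{g^3}\,\mathcal H'[w]w_t=-\frac G{g^3}K'(w+t)\left(\gamma^2(1+w_t)^2+w_\theta^2\right)\le0.
\end{equation}
For any $\xi$, the expression $\tau_0^{-1}\mathcal M\xi$ is an elliptic operator applied to $\xi/\tau_0$, with zeroth order coefficient $\mathcal M\tau_0/\tau_0\le0$. The strong maximum principle thus gives the following statement, for any $c'\in(P_*;P_0)$.
\begin{quote}
(MP) If $\mathcal M\xi\le0$ in $D_{c'}\setminus\{0\}$, $\xi\ge0$ on $\partial D_{c'}$ and $\xi/\tau_0\to0$ at the origin, then either $\xi>0$ or $\xi\equiv0$ in $D_{c'}\setminus\{0\}$.
\end{quote}
We also need a barrier at the origin. Let $\rho:=P_0-P$ and $\sigma:=g^4\tau_0=gGw_t$. By \eqref{Eq:P0} and \eqref{Eq:Tip}, $\sigma$ is comparable to $r$ and $\rho\,\partial_\rho\sigma=\sigma(\frac12+O(r))$. Moreover $\gamma$ and $w_\theta$ are $O(r^2)$, so $\mathcal M\tau_0=O(r)$ by \eqref{Eq:Super}. Therefore, near the origin,
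\begin{equation}\label{Eq:Barrier}
\begin{aligned}
\mathcal M(\rho^{1/4}\tau_0)&=\rho^{1/4}\mathcal M\tau_0+\frac12\rho^{-3/4}\partial_\rho\sigma-\frac3{16}\rho^{-7/4}\sigma\\
&=\rho^{-7/4}\sigma\left(\frac1{16}+O(r)\right)>0.
\end{aligned}
\end{equation}

\emph{Step 3: zero is not an eigenvalue.}
Let $\ph$ be an invariant element of the kernel of $Q_c$. It is smooth in $\overline{D_c}$, it solves $\Delta\ph+f'(u)\ph=0$, and $\partial_{\mathbf n}\eta=0$ on $\partial D_c$. Let $\tau:=\eta_P$. The bracket in \eqref{Eq:Jacobi} vanishes, and differentiating it with respect to $P$ gives
\[\mathcal M\tau=0\ \text{ in }D_c\setminus\{0\},\qquad\tau=0\ \text{ on }\partial D_c.\]
By \eqref{Eq:P0} and \eqref{Eq:Tip},
\[\tau=\frac{\ph(0)+O(r)}{\kappa r^2|Mx|},\qquad\tau_0=\frac{G(u(0))+O(r)}{\kappa r^2|Mx|}.\]
We may assume that $\omega:=\ph(0)/G(u(0))\ge0$. The function $\xi:=\omega\tau_0-\tau$ then satisfies $\mathcal M\xi\le0$ and $\xi/\tau_0=O(r)$.

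Suppose that $\omega>0$. By (MP), $\xi>0$. Choose $c'>c$ such that \eqref{Eq:Barrier} holds in $D_{c'}\setminus\{0\}$, and $\delta>0$ such that $\xi\ge\delta\rho^{1/4}\tau_0$ on $\partial D_{c'}$. Applying (MP) to $\xi-\delta\rho^{1/4}\tau_0$, we get $\xi/\tau_0\ge\delta\rho^{1/4}$ near the origin. As $\rho^{1/4}$ is comparable to $r^{1/2}$, this is a contradiction.

Hence $\omega=0$, and (MP) applied to $\pm\tau$ gives $\tau\equiv0$. By \eqref{Eq:Jacobi}, $\eta$ is a linear combination of $\cos\theta$ and $\sin\theta$, that is, $\ph=a\cdot\n u$ for some $a\in\R^2$. By Lemma \ref{Le:Sym}(4), $\ph=0$.
\end{proof}

\subsection{Conclusion}\label{Se:End}
\begin{proof}[Proof of Theorem \ref{Th:Spectral}]
Suppose that $\mu_2\le0$, and let $\ph_1,\ph_2$ be orthonormal eigenfunctions for $\mu_1,\mu_2$. They are invariant by Lemma \ref{Le:Sym}(3). Choose invariant functions $\ph_i^j\in C_c^\infty(\Om)$ converging to $\ph_i$ in $H^1_0(\Om)$ as $j\to\infty$.

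We claim that there is a disc $\mathcal O\Subset\Om\setminus\{\n P=0\}$ with the following property: for each $j$, there is a unit vector $\alpha\in\R^2$ such that $\ph=\alpha_1\ph_1^j+\alpha_2\ph_2^j$ satisfies
\begin{equation}\label{Eq:Claim}
Q(\ph)\ge\frac12\int_{\mathcal O}g^2(\partial_N\eta)^2.
\end{equation}
By Proposition \ref{Pr:Inner}, for each $j$ and each $c\in(P_*;P_0)$ we can choose a unit vector $\alpha$ with $Q_c(\ph)\ge0$. It remains to deal with the last term of \eqref{Eq:Outer}.

\emph{Case 1: the set $\{P<P_*\}$ is not empty.} Take $\mathcal O$ inside it, fix $j$ and let $c\downarrow P_*$. By dominated convergence, the last term of \eqref{Eq:Outer} tends to $0$ uniformly in $\alpha$. Any limit point of the vectors $\alpha$ satisfies \eqref{Eq:Claim}.

\emph{Case 2: the set $\{P<P_*\}$ is empty.} Since $P$ has no local minimum, $D=\Om$. As $c\downarrow P_*$, the set $\{P<c\}$ leaves every compact subset of $\Om$. So $g^2\ge P_*-F(0)>0$ on this set when $c$ is close to $P_*$. In the coordinates $(P,\theta)$, the last two terms of \eqref{Eq:Outer} are
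\[\int_{P_*}^c\int_{\mathbb S^1}g^4\eta_P^2\,d\theta\,dP-\int_{P_*}^c\int_{\mathbb S^1}\eta^2\,d\theta\,dP.\]
Since $\eta$ vanishes for $P$ close to $P_*$, we have $\iint\eta^2\le(c-P_*)^2\iint\eta_P^2$. We can therefore fix $c$, independently of $j$, so that the second integral is at most half of the first. Then \eqref{Eq:Claim} holds with $\mathcal O\Subset\{P<c\}$.

Letting $j\to\infty$ along a subsequence, we obtain \eqref{Eq:Claim} for some $\ph=\alpha_1\ph_1+\alpha_2\ph_2$ with $|\alpha|=1$. But $Q(\ph)=\mu_1\alpha_1^2+\mu_2\alpha_2^2$ and $\mu_1<\mu_2\le0$. Hence $\mu_2=0$, $\ph=\pm\ph_2$, and $\partial_N\eta=0$ in $\mathcal O$. By \eqref{Eq:Jacobi}, $\ph=a\cdot\n u$ in an open subset of $\mathcal O$, and thus in $\Om$ by unique continuation. Lemma \ref{Le:Sym}(4) gives $\ph=0$, a contradiction.
\end{proof}

\section{Exact multiplicity: proof of Theorem \ref{Th:Power}}\label{Se:Count}
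\subsection{A general statement}
Theorem \ref{Th:Power} is a special case of the next result, which also covers slowly growing nonlinearities such as $(e+u)\log(e+u)$.

\begin{theorem}\label{Th:General}
Assume \eqref{Hyp:Domain} and \eqref{Hyp:f}. If $f''>0$ and $f(s)/s\to+\infty$ as $s\to+\infty$, then all the conclusions of Theorem \ref{Th:Power} hold.
\end{theorem}

We work under these assumptions in the rest of the section. Given Theorem \ref{Th:Spectral}, the proof is a continuation argument in the manner of \cite{CR75}. It requires an a priori bound, which Lemma \ref{Le:Z} provides without any smoothness of $\partial\Om$.

\subsection{An a priori bound}
\begin{lemma}\label{Le:Bound}
The set of $\lambda$ for which \eqref{Eq:Main} has a solution is bounded. For every $\lambda_0>0$, the solutions with $\lambda\ge\lambda_0$ are uniformly bounded.
\end{lemma}
\begin{proof}
Let $(\Lambda,\psi)$ be the first Dirichlet eigenpair of $-\Delta$, with $\psi>0$. Then $\lambda\int_\Om f(u)\psi=\Lambda\int_\Om u\psi$. Since $\inf_{s>0}f(s)/s>0$, $\lambda$ is bounded. Let $\lambda\geq\lambda_0$; below, $C$ depends only on $\Om$, $f$ and $\lambda_0$. From $\Lambda s\le\frac{\lambda_0}2f(s)+C$ we get $\int_\Om f(u)\psi\le C$. By Lemma \ref{Le:Sym}(2), $u$ decreases along the rays from the origin, so
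\[\int_\Om f(u)\le4\int_{\frac12\Om}f(u)\le C.\]

Fix $r_0>0$ with $B_{2r_0}\Subset\Om$, let $x\in\Om\setminus B_{r_0}$, and set $m:=u(x)$. The function $z:=\min(u,m)$ equals $m$ on the segment $[0;x]$. The trace inequality on a line gives
\[r_0m^2\le C\int_\Om|\n z|^2=C\lambda\int_\Om zf(u)\le Cm.\]
Thus $u$ and $\Delta u$ are bounded by $C$ in $\Om\setminus B_{r_0}$. In this set, the barriers used for \eqref{Eq:Reg} give $u\le C\dist(\cdot,\partial\Om)$. Interior estimates then yield $|\n u|\le C$ near $\partial\Om$, so $P_*\le C$.

Finally, apply Lemma \ref{Le:Z} to the nonlinearity $\lambda f$ and evaluate it at the origin. This gives
\[\lambda\sqrt{F(0)\,F(u(0))}\le P_*\le C,\]
which bounds $u(0)=\max u$.
\end{proof}

\subsection{Counting the solutions}
We recall a classical consequence of the convexity of $f$.

\begin{lemma}\label{Le:Compare}
Let $u$ and $v$ be solutions with respective parameters $\lambda\le\lambda'$. If $\mu_1(u)=0$, then $\lambda'=\lambda$ and $v=u$. If $\mu_1(u)>0$, then $v>u$ in $\Om$ or $v=u$.
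\end{lemma}
\begin{proof}
We have
\[\left(-\Delta-\lambda f'(u)\right)(v-u)=(\lambda'-\lambda)f(v)+\lambda\left(f(v)-f(u)-f'(u)(v-u)\right)\ge0.\]
If $\mu_1(u)=0$, testing with the first eigenfunction shows that both terms on the right vanish. If $\mu_1(u)>0$, the strong maximum principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:General}]
Extend $f$ to a smooth positive function on $\R$. Let $X$ be the space of continuous functions on $\overline\Om$ vanishing on $\partial\Om$, and
\[\Phi:\R\times X\to X,\qquad\Phi(\lambda,u):=u-\lambda(-\Delta)^{-1}f(u).\]
For $\lambda>0$, the zeros of $\Phi$ are the solutions of \eqref{Eq:Main}. By \eqref{Eq:Reg}, $(-\Delta)^{-1}:C(\overline\Om)\to X$ is compact. Hence $d_u\Phi$ is Fredholm of index $0$, and it is invertible at non-degenerate solutions. By Lemma \ref{Le:Bound}, the zeros with $\lambda\ge\lambda_0>0$ form a compact set.

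The implicit function theorem at $(0,0)$ gives a branch of small solutions, with $\mu_1>0$. So the supremum $\lambda^*$ of the parameters for which a solution exists is positive. It is finite and attained, at a solution $u^*$, and $u^*$ is degenerate by maximality of $\lambda^*$. By Theorem \ref{Th:Spectral}, a solution is degenerate if and only if $\mu_1=0$. Lemma \ref{Le:Compare} now shows that $u^*$ is the only solution for $\lambda=\lambda^*$, and that \emph{every} solution with $\lambda<\lambda^*$ is non-degenerate.

The projection $(\lambda,u)\mapsto\lambda$, from the set of solutions with $0<\lambda<\lambda^*$ to $(0;\lambda^*)$, is therefore a proper local diffeomorphism. This set thus consists of finitely many disjoint smooth graphs over $(0;\lambda^*)$.

We count the graphs near $\lambda^*$. At $(\lambda^*,u^*)$, the kernel of $d_u\Phi$ is spanned by a function $\ph_1>0$, and $d_\lambda\Phi$ is not in the range of $d_u\Phi$ because $\int_\Om f(u^*)\ph_1>0$. By \cite[Theorem 3.2]{CR73}, the nearby zeros form a smooth curve $(\lambda(s),u^*+s\ph_1+o(s))$ with $\lambda(0)=\lambda^*$ and $\lambda'(0)=0$. Differentiating the equation twice gives
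\[\lambda''(0)=-\lambda^*\frac{\int_\Om f''(u^*)\ph_1^3}{\int_\Om f(u^*)\ph_1}<0.\]
By compactness, all solutions with $\lambda$ close to $\lambda^*$ lie on this curve. There are therefore exactly two graphs.

The sign of $\mu_1$ is constant on each graph. One of them, $\underline u_\lambda$, contains the small solutions, so $\mu_1(\underline u_\lambda)>0$. By Lemma \ref{Le:Compare}, the other satisfies $\overline u_\lambda>\underline u_\lambda$ and $\mu_1(\overline u_\lambda)<0$. Its Morse index is one by Theorem \ref{Th:Spectral}. Finally, if $\overline u_\lambda$ stayed bounded along a sequence $\lambda\to0$, it would tend to $0$ in $X$. It would then coincide with $\underline u_\lambda$ by local uniqueness at $(0,0)$, which is impossible.
\end{proof}

\appendix
\section{An integral inequality in convex domains}\label{Ap:Convex}
On a smooth convex boundary, the outer normal derivative of $P$ is non-positive. The next lemma is a weak form of this fact. It is a weighted version of the $H^2$ estimate of \cite[Chapter 3]{Grisvard}, and is proved in the same way.

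\begin{lemma}\label{Le:Convex}
Let $\Om\subset\R^2$ be a bounded convex open set, and let $u\in H^1_0(\Om)\cap C^\infty(\Om)$ have a bounded Laplacian. For every non-negative $\chi\in H^1(\Om)\cap L^\infty(\Om)$,
\begin{equation}\label{Eq:Convex}
\int_\Om\chi\left(|D^2u|^2-(\Delta u)^2\right)+\int_\Om\n\chi\cdot\left(D^2u\,\n u-\Delta u\,\n u\right)\le0.
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\chi\in C^\infty(\overline\Om)$. Exhaust $\Om$ by an increasing sequence of smooth convex domains $\Om_j\Subset\Om$. Let $u_j\in C^\infty(\overline{\Om_j})$ solve $\Delta u_j=\Delta u$ in $\Om_j$, with $u_j=0$ on $\partial\Om_j$. Extended by zero, $u_j$ is the orthogonal projection of $u$ on $H^1_0(\Om_j)$, so $u_j\to u$ in $H^1_0(\Om)$.

The field $V_j:=D^2u_j\n u_j-\Delta u_j\n u_j$ has divergence $|D^2u_j|^2-(\Delta u_j)^2$. On $\partial\Om_j$ it satisfies $V_j\cdot\mathbf n=-H_j|\n u_j|^2\le0$, where $H_j$ is the curvature. The divergence theorem gives \eqref{Eq:Convex} for $u_j$ in $\Om_j$. Taking $\chi=1$ shows that $\mathbf 1_{\Om_j}D^2u_j$ is bounded in $L^2(\Om)$, so it converges weakly to $D^2u$. The quadratic term in $D^2u_j$ is weakly lower semi-continuous, and the other terms converge. This proves \eqref{Eq:Convex} for smooth $\chi$.

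By dilation and mollification, a general $\chi$ is the limit, in $H^1(\Om)$ and almost everywhere, of uniformly bounded non-negative functions in $C^\infty(\overline\Om)$. Since $D^2u\in L^2(\Om)$ and $\n u\in L^\infty(\Om)$ by \eqref{Eq:Reg}, the inequality passes to the limit.
\end{proof}

\end{document}
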